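# Energy-limited quantum dynamical semigroups are exactly the non-explosive GKLS semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly continuous quantum dynamical semigroup need not have a generator of standard (GKLS) form. Van Luijk asked whether it must have one if it is energy-limited. We prove that it must, for every reference Hamiltonian with compact resolvent, and we prove a converse. In particular, a trace-preserving semigroup is standard if and only if it is energy-limited for some such Hamiltonian. We also obtain a drift criterion for non-explosion that is necessary and sufficient. The starting point is vom Ende's normalisation of a bounded generator by a reference operator, which we choose by a fixed-point argument.

## 1. Introduction

### 1.1 Setting

Let $H$ be an infinite-dimensional separable Hilbert space, with inner product linear in the second variable. A *quantum dynamical semigroup* (QDS) is a strongly continuous semigroup $S_t$ of completely positive (CP), trace-non-increasing maps on the trace class. We write $\mathcal L_*$ for its generator and $T_t$ for the dual semigroup on $B(H)$, and we also call $T$ a QDS. It is *conservative* if $T_t(1)=1$.

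A *GKLS pair* $(K,V)$ consists of the generator $K$ of a strongly continuous contraction semigroup $C_t$ on $H$ and linear maps $V_j:D(K)\to H$, $j\in\mathbb N$, such that
$$\sum_j\|V_ju\|^2\le -2\operatorname{Re}\langle u,Ku\rangle,\qquad u\in D(K).\tag{1}$$
The $V_j$ need not be closable. A QDS *solves the master equation* of the pair if, for all $u\in D(K)$, we have $|u\rangle\langle u|\in D(\mathcal L_*)$ and
$$\mathcal L_*|u\rangle\langle u|=|Ku\rangle\langle u|+|u\rangle\langle Ku|+\sum_j|V_ju\rangle\langle V_ju|.\tag{2}$$
Every pair has a minimal solution [5]. A QDS is *standard* if it is the minimal solution for some pair [11, 14]. The pair is *non-explosive* if only finitely many jumps occur in finite time. Section 2 recalls the precise definitions.

An *energy operator* is a self-adjoint $G\ge1$ with compact inverse. Put $H_G=D(G^{1/2})$, $G[u,v]=\langle G^{1/2}u,G^{1/2}v\rangle$ and $G[u]=G[u,u]$, with $G[u]=\infty$ outside $H_G$. We use the same bracket notation for other forms and for bounded operators. For $\omega\ge0$, a QDS is *$(G,\omega)$-limited* if $T_t(G)\le e^{\omega t}G$, that is,
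$$\operatorname{tr}\big(G\,S_t|u\rangle\langle u|\big)\le e^{\omega t}G[u],\qquad u\in H_G,\ t\ge0.\tag{3}$$
It is *energy-limited* if this holds for some energy operator $G$ and some $\omega$.

Van Luijk [12] uses a reference Hamiltonian $G_0\ge0$ and requires that input energy $E$ give output energy at most $E+(e^{\omega t}-1)(E+E_0)$. When $G_0$ has compact resolvent, as in [12, §1.1], this implies (3) with $G=G_0+E_0+1$.

### 1.2 Previous results

**Standard form.** Norm-continuous semigroups are standard, by Gorini–Kossakowski–Sudarshan [9] and Lindblad [13]. Holevo showed that strongly continuous ones need not be; see [11] and Siemon–Holevo–Werner [14].

Lindblad-type formulas for unbounded generators are known under extra hypotheses. Davies [6] assumes an invariant pure state. Holevo [10], Alazzawi–Baumgartner [1] and Androulakis–Ziemke [2] make assumptions on the generator or its domain. Such a formula on a subspace need not determine the semigroup.

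Van Luijk [12, §6] posed the following problem.

> Are energy-limited quantum dynamical semigroups necessarily generated by standard generators?

The same section raises the relation between energy-limitedness and escape to infinity in finite time. Condition (3) says nothing explicit about $D(\mathcal L_*)$. It is not evident that it puts even one pure state in this domain.

**Non-explosion.** Chebotarev's exact criterion involves all iterates of a CP map [3, Prop. 3.3]. The usual practical test is the drift condition of Chebotarev–Fagnola [3, Thms. 4.3, 4.4]. It requires the Lyapunov operator to dominate the total jump rate $\sum_jV_j^*V_j$, and it is only sufficient. For classical countable chains, Chen's drift criterion needs no such domination, and Spieksma proved that it is also necessary [4, 15].

### 1.3 New results

**Theorem A.** *A QDS is energy-limited if and only if it is the minimal solution for a non-explosive GKLS pair. In that case the span of $\{|u\rangle\langle u|:u\in D(K)\}$ is a core for $\mathcal L_*$.*

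*In particular, a conservative QDS is standard if and only if it is energy-limited.*

Given a GKLS pair and an energy operator $G$, put
$$\mathcal D=\{u\in D(K)\cap H_G: Ku\in H_G\}.$$
The pair satisfies the *$(G,\omega)$-drift condition* if there is a subspace $\mathcal D_0\subset\mathcal D$ such that $(\mu-K)\mathcal D_0$ is dense in $H_G$ for some $\mu>\omega/2$, and
$$2\operatorname{Re}G[u,Ku]+\sum_jG[V_ju]\le\omega G[u],\qquad u\in\mathcal D_0.\tag{4}$$
For example, the density requirement holds for the span of the eigenvectors of $G$ whenever $K$ maps each eigenspace into itself. No domination of the jump rate is required.

**Theorem B.** *For a GKLS pair the following are equivalent.*

1. *The pair is non-explosive.*
2. *It satisfies the $(G,\omega)$-drift condition for some energy operator $G$ and some $\omega\geq 0$.*
3. *Its minimal solution is energy-limited.*

*If these hold, one may prescribe $\omega>0$ and a state $\sigma$, and choose $G$ in 2 and 3 with $\operatorname{tr}(G\sigma)<\infty$.*

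**Corollary C.**

1. *A QDS that is a pointwise weak limit of $(G,\omega)$-limited semigroups, with $G$ and $\omega$ fixed, is standard.*
2. *Every conservative solution of the master equation of an explosive pair is non-standard.*
3. *An arbitrary QDS $T$ is standard if and only if there are energy-limited semigroups $T^{(n)}$ such that $T^{(n+1)}_t-T^{(n)}_t$ is CP and $T_t^{(n)}(X)\to T_t(X)$ weakly, for all $t$ and $X$.*

Part 2 covers the non-standard examples of [11, 14], whose proofs use explicit domain computations or closability assumptions. Section 8 shows that Theorem A fails if $G$ is only assumed unbounded, or if a prefactor $1+\varepsilon$ is allowed in (3). It also gives a pair covered by Theorem B for which no operator satisfies the Chebotarev–Fagnola hypotheses.

### 1.4 Method

Vom Ende [7] proved that a bounded generator has a unique decomposition with
$$\operatorname{tr}(B^*V_j)=0,\qquad \operatorname{tr}(B^*K)\in\mathbb R,$$
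for any trace-class $B$ with $\operatorname{Re}\operatorname{tr}B\ne0$. We apply this normalisation to bounded approximants of the generator. Approximants with a fixed reference were already used in [2], and the difficulty is to control the resulting operators $K_n$.

We use the freedom to take $B$ non-self-adjoint. We set $B_n=|\psi\rangle\langle\eta_n|$, where $\psi$ is the ground state of a modified energy and $\eta_n$ solves a nonlinear equation. This makes $K_n\eta_n$ bounded, which suffices to extract a limit of $e^{tK_n}$. Compactness then gives the jump operators, and a maximum principle gives minimality.

## 2. Preliminaries

We use standard semigroup theory as in [8]. If $G$ is an energy operator, then $H_G$ is a Hilbert space compactly embedded in $H$. On positive trace-class operators, $\rho\mapsto\operatorname{tr}(G\rho)$ is lower semicontinuous and has trace-norm compact sublevel sets.

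Every bounded CP map $\Theta$ on the trace class has a countable Kraus representation. Hence, by Cauchy–Schwarz,
$$\|\Theta(|u\rangle\langle v|)\|_1^2\le \operatorname{tr}\Theta(|u\rangle\langle u|)\ \operatorname{tr}\Theta(|v\rangle\langle v|).\tag{5}$$

Fix a GKLS pair, and write
$$\mathfrak L(Y)[u]=2\operatorname{Re}Y[u,Ku]+\sum_jY[V_ju]$$
whenever the terms are defined. We quote the following construction ([5], [3, §§2–3], [14, §2]). The recursion
$$T^{[0]}_t(X)=C_t^*XC_t,\qquad T^{[k+1]}_t(X)[u]=\int_0^t\sum_jT^{[k]}_{t-s}(X)[V_jC_su]\,ds\quad(u\in D(K))\tag{6}$$
defines normal CP maps. Their sum $T^{\min}_t=\sum_kT_t^{[k]}$ is a QDS solving (2), called the minimal solution.

For $\lambda>0$ put
$$P_\lambda(X)=\int_0^\infty e^{-\lambda t}C_t^*XC_t\,dt,\qquad Q_\lambda(X)[u]=\int_0^\infty e^{-\lambda t}\sum_jX[V_jC_tu]\,dt.$$
By (1), the map $(Ju)(t)=(V_jC_tu)_j$ extends to a contraction $J:H\to L^2(\mathbb R_+;\ell^2)\otimes H$. Thus $Q_\lambda(X)=J^*(e^{-\lambda t}\otimes X)J$ is normal, CP and subunital. The pair is *non-explosive* if
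$$Q_\lambda^k(1)\downarrow0\qquad(k\to\infty).$$

This does not depend on $\lambda$. Indeed, iterating $J$ gives $Q^k_\lambda(1)[u]=\int e^{-\lambda s}\,dm_{k,u}(s)$. Here $m_{k,u}$, the distribution of the $k$-th jump time, is independent of $\lambda$ and has mass at most $\|u\|^2$. The integrals tend to zero exactly when $m_{k,u}([0,s])\to0$ for every $s$.

The Laplace transform of $T^{\min}$ is $\sum_kQ_\lambda^kP_\lambda$. Integration by parts in (1) gives $\lambda P_\lambda(1)\le1-Q_\lambda(1)$. Therefore
$$\lambda\int_0^\infty e^{-\lambda t}T_t^{\min}(1)\,dt\le1-\lim_kQ^k_\lambda(1).\tag{7}$$
So if $T^{\min}$ is conservative, the pair is non-explosive. If equality holds in (1), it holds in (7), and the two properties are equivalent.

Finally, for $u\in D(K)$,
$$e^{-\lambda t}Q_\lambda(X)[C_tu]=\int_t^\infty e^{-\lambda s}\sum_jX[V_jC_su]\,ds.\tag{8}$$
The integrand is continuous, because (1) makes $u\mapsto(V_ju)_j$ continuous in the graph norm of $K$.

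## 3. Constructing the no-jump semigroup

Borrowing Arveson's term, call a strongly continuous contraction semigroup $C$ on $H$ a *unit* of $T$ if $S_t-C_t(\cdot)C_t^*$ is CP for every $t$.

**Proposition 1.** *Every energy-limited QDS has a unit.*

Throughout this section $T$ is $(G,\omega)$-limited. For $n\in\mathbb N$, let $(W_j)$ be Kraus operators of $nS_{1/n}$. We suppress their dependence on $n$. Then
$$\sum_j\|W_ju\|^2\le n\|u\|^2,\qquad \sum_jG[W_ju]\le ne^{\omega/n}G[u].\tag{9}$$
For a bounded Hermitian form $Y$ on $H_G$, define
$$L_n(Y)[u]=\sum_jY[W_ju]-nY[u].$$
For a bounded operator $Y$ on $H$, this is $n(T_{1/n}(Y)-Y)$. With $\bar\omega=e^\omega-1$, we have $L_n(1)\le0$ and $L_n(G)\le\bar\omega G$ for all $n$.

### 3.1 A ground state

**Lemma 2.** *There are an operator $0\le A\le1$, a unit vector $\psi\in H_G$, a bounded nonnegative form $F$ on $H_G$, and constants $0<a\le1$ and $b,c>0$ with the following properties.*

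1. *$A[\psi]\ge a$, and $\|L_n(A)\|\le b$ for all $n$.*
2. *$F[\psi,\cdot]=0$. On $H_0=\{x\in H_G:\langle\psi,x\rangle=0\}$, the form $F$ is equivalent to $G$ and satisfies $F[x]\ge\|x\|^2$.*
3. *$L_n(F)\le c(F+1)$ for all $n$.*

*Proof.* Choose a unit vector $\phi$ and put $A_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon T_t(|\phi\rangle\langle\phi|)\,dt$. Then $0\le A_\varepsilon\le1$ and $\|T_t(A_\varepsilon)-A_\varepsilon\|\le2t/\varepsilon$.

As $\varepsilon\to0$, we have $A_\varepsilon\to|\phi\rangle\langle\phi|$ weakly. Since $G^{-1/2}$ is compact, $G^{-1/2}A_\varepsilon G^{-1/2}$ converges in norm to a nonzero positive operator of rank one. Fix $\varepsilon$ so small that its largest eigenvalue $a\in(0,1]$ is simple. Put $A=A_\varepsilon$ and $b=2/\varepsilon$.

The operator $G-A/a$ is nonnegative, has compact resolvent, and has a one-dimensional kernel. Let $\psi$ be a unit vector in the kernel, let $\gamma>0$ be the next eigenvalue, and put $F=\gamma^{-1}(G-A/a)$. Then $A[\psi]=aG[\psi]\ge a$ and
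$$\gamma F\le G\le\gamma F+1/a.$$
This proves 1 and 2. Part 3 follows from $L_n(F)\le\gamma^{-1}(\bar\omega G+b/a)$. ∎

### 3.2 A self-consistent reference operator

Fix $n$. For $\eta=\psi+x$ with $x\in H_0$, define
$$z_j=\langle\psi,W_j\eta\rangle,\qquad V_j^\eta=W_j-z_j,\qquad K^\eta=\sum_j\bar z_jW_j-\tfrac12\big(n+\|z\|^2\big).$$
By (9), $z\in\ell^2$ and $K^\eta$ is bounded on both $H$ and $H_G$. Expanding the squares gives, for every bounded Hermitian form $Y$ on $H_G$,
$$L_n(Y)[u]=2\operatorname{Re}Y[u,K^\eta u]+\sum_jY[V_j^\eta u].\tag{10}$$
Since $\langle\psi,\eta\rangle=1$, we also have
$$\langle\psi,V_j^\eta\eta\rangle=0,\qquad h:=\langle\psi,K^\eta\eta\rangle=\tfrac12(\|z\|^2-n)\in\mathbb R.\tag{11}$$
This is the decomposition of [7] for $B=|\psi\rangle\langle\eta|$.

**Lemma 3.** *There is $M<\infty$ such that for each $n$ some $\eta_n\in\psi+H_0$ satisfies*
$$1\le\|\eta_n\|^2\le2,\qquad G[\eta_n]\le M,\qquad \|K^{\eta_n}\eta_n\|\le M.$$

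*Proof.* Put $r=a/2$, $c'=c(1+2r^2)$ and $\kappa=c'/r^2$. These constants do not depend on $n$. Equip $H_0$ with the Hilbert norm $F[\cdot]^{1/2}$, and define $f:H_0\to H_0$ by
$$K^\eta\eta=h\psi+f(x),\qquad \eta=\psi+x.$$

The map $f$ is weakly sequentially continuous. Indeed, if $x_m\rightharpoonup x$ in $H_0$, then $x_m\to x$ in $H$. By (9), the associated sequences $z$ converge in $\ell^2$, and so $K^{\psi+x_m}\to K^{\psi+x}$ in operator norm on $H_G$. Hence $f(x_m)\rightharpoonup f(x)$.

Apply (10) with $Y=F$ and $u=\eta$. By (11), each $V_j^\eta\eta$ lies in $H_0$. Lemma 2 therefore gives
$$2\operatorname{Re}F[x,f(x)]+\sum_j\|V_j^\eta\eta\|^2\le c\big(F[x]+1+\|x\|^2\big)\le c'\qquad\text{if }F[x]\le r^2.\tag{12}$$
In particular, $\operatorname{Re}F[x,\kappa x-f(x)]\ge c'/2>0$ on the sphere $F[x]=r^2$.

Let $\Pi_m$ be finite-rank orthogonal projections of $H_0$ increasing to the identity. The continuous vector field $\Pi_m(\kappa x-f(x))$ on $\operatorname{ran}\Pi_m$ points outward on that sphere. By Brouwer's theorem it has a zero $x_m$ in the ball. A weak limit $x$ of a subsequence satisfies
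$$F[x]\le r^2,\qquad f(x)=\kappa x.$$
Set $\eta=\eta_n=\psi+x$. Then $\|x\|\le r$, so $1\le\|\eta\|^2\le2$ and $G[\eta]\le\gamma r^2+2/a$. The first term in (12) is now nonnegative, so $\sum_j\|V_j^\eta\eta\|^2\le c'$.

It remains to bound $h$. Apply (10) with $Y=A$ and $u=\eta$. Since $h$ is real,
$$2h\operatorname{Re}A[\eta,\psi]=L_n(A)[\eta]-2\kappa\operatorname{Re}A[\eta,x]-\sum_jA[V_j^\eta\eta].$$
Here $\operatorname{Re}A[\eta,\psi]\ge a-r=a/2$. Thus $a|h|\le2b+4\kappa r+c'$, and $K^\eta\eta=h\psi+\kappa x$ is bounded independently of $n$. ∎

### 3.3 Proof of Proposition 1

Let $K_n=K^{\eta_n}$, and put
$$C^n_t=e^{tK_n},\qquad S^n_t=\exp\big(tn(S_{1/n}-\mathrm{id})\big).$$
Taking $Y=1$ and $Y=G$ in (10) shows that
$$\|C^n_t\|\le1,\qquad G[C^n_tu]\le e^{\bar\omega t}G[u].\tag{13}$$
For bounded $Y$, (10) says that the generator of $S^n$ is $K_n(\cdot)+(\cdot)K_n^*$ plus a bounded CP map. By the Dyson expansion,
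$$\Theta^n_t:=S^n_t-C^n_t(\cdot)C_t^{n*}\quad\text{is CP}.$$

Each $S^n$ is a QDS, and $S^n_t\to S_t$ strongly by Hille's exponential formula. For $\rho\in D(\mathcal L_*)$ we have $\|S^n_t\rho-\rho\|_1\le t\|\mathcal L_*\rho\|_1$. By density, $S^n_t\rho\to\rho$ as $t\to0$, uniformly in $n$ and uniformly for $\rho$ in any trace-norm compact set.

By Lemma 3, $\|C^n_t\eta_n-\eta_n\|\le Mt$. Hence
$$\operatorname{tr}\Theta^n_t(|\eta_n\rangle\langle\eta_n|)\le\|\eta_n\|^2-\|C^n_t\eta_n\|^2\le3Mt.$$
Fix $u\in H$ and put $\rho_n=|u\rangle\langle\eta_n|$. Then
$$|C^n_tu-u\rangle\langle\eta_n|=(S_t^n\rho_n-\rho_n)-\Theta^n_t(\rho_n)+|C^n_tu\rangle\langle\eta_n-C^n_t\eta_n|.$$
Using (5) and $\|\eta_n\|\ge1$, we get
$$\|C^n_tu-u\|\le\|S^n_t\rho_n-\rho_n\|_1+\big(\sqrt{3Mt}+Mt\big)\|u\|.$$
The $\rho_n$ lie in a compact set because $G[\eta_n]\le M$. So the right side tends to zero as $t\to0$, uniformly in $n$. By contractivity, the functions $t\mapsto C^n_tu$ are equicontinuous on $[0,\infty)$.

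For $u\in H_G$, their values at each time are relatively compact in $H$, by (13). Apply Arzelà–Ascoli and a diagonal argument to a countable subset of $H_G$ that is dense in $H$. Along a subsequence, $C^n_t$ converges strongly, locally uniformly in $t$. The limit $C_t$ is a strongly continuous contraction semigroup. The map $S_t-C_t(\cdot)C_t^*$ is a strong limit of the maps $\Theta^n_t$, so it is CP. ∎

## 4. Constructing the jump operators

**Proposition 4.** *Let $T$ be $(G,\omega)$-limited and let $C_t=e^{tK}$ be any unit of $T$. Then $T$ solves the master equation of a GKLS pair $(K,V)$ that satisfies the $(G,\omega)$-drift condition.*

*Proof.* Since $C$ is a unit, $G[C_tu]\le e^{\omega t}G[u]$. For $u\in H_G$ it follows that $C_tu\rightharpoonup u$ in $H_G$ as $t\to0$, and that $\limsup G[C_tu]\le G[u]$. Hence $C$ restricts to a strongly continuous semigroup on $H_G$. Its generator is $K|_{\mathcal D}$ [8, II.2.3]. Fix $\mu>\omega/2$. Then $(\mu-K)\mathcal D=H_G$.

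Put $R=(\mu-K)^{-1}$ and define CP maps
$$\Delta_t(\rho)=t^{-1}\big(S_t(R\rho R^*)-C_tR\rho R^*C_t^*\big).$$
For $v\in H$ and $u=Rv$,
$$\operatorname{tr}\Delta_t(|v\rangle\langle v|)\le\frac{\|u\|^2-\|C_tu\|^2}{t}\ \xrightarrow[t\to0]{}\ -2\operatorname{Re}\langle u,Ku\rangle.\tag{14}$$
The fraction is at most $2\|u\|\|Ku\|\le4\|v\|^2/\mu$. By (5), the $\Delta_t$ are uniformly bounded. If $v\in H_G$, then $u\in\mathcal D$ and
$$\operatorname{tr}\big(G\Delta_t(|v\rangle\langle v|)\big)\le\frac{e^{\omega t}G[u]-G[C_tu]}{t}\ \xrightarrow[t\to0]{}\ \omega G[u]-2\operatorname{Re}G[u,Ku].\tag{15}$$

So for $v\in H_G$, the operators $\Delta_t(|v\rangle\langle v|)$ stay in a compact set as $t\to0$. Countably many such $|v\rangle\langle v|$ span a dense subspace of the trace class. A diagonal argument gives $t_k\to0$ such that $\Delta_{t_k}$ converges strongly to a bounded CP map $\Delta$.

Let $(U_j)$ be Kraus operators of $\Delta$, and put $V_j=U_j(\mu-K)$. Then (14) gives (1). Lower semicontinuity and (15) give (4) on $\mathcal D$.

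Let $u\in D(K)$ and $\rho=|u\rangle\langle u|$. By construction, $t_k^{-1}(S_{t_k}\rho-\rho)$ converges in trace norm to the right side of (2). This difference quotient equals $\mathcal L_*\rho_k$, where $\rho_k=t_k^{-1}\int_0^{t_k}S_s\rho\,ds\to\rho$. Since $\mathcal L_*$ is closed, $\rho\in D(\mathcal L_*)$ and (2) holds. ∎

**Remark 5.** By (2), $T$ and $K$ determine the operators $\sum_j|V_ju\rangle\langle V_ju|$. The minimal solution, the map $Q_\lambda$ and the drift condition depend on $V$ only through these operators.

## 5. A maximum principle

**Proposition 6.** *Let a GKLS pair satisfy the $(G,\omega)$-drift condition, and let $\lambda>\omega$. If $Z\in B(H)$ is self-adjoint and $\mathfrak L(Z)[u]=\lambda Z[u]$ for all $u\in D(K)$, then $Z=0$.*

*Proof.* We first extend (4) from $\mathcal D_0$ to $\mathcal D$. On $\mathcal D_0$ we have $\operatorname{Re}G[u,(\mu-K)u]\ge(\mu-\omega/2)G[u]$. So $(\mu-K)^{-1}$ is bounded for the norm of $H_G$ on a dense subspace of $H_G$. Being also continuous on $H$, it maps $H_G$ boundedly into itself, with range $\mathcal D$.

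Consequently, each $u\in\mathcal D$ has approximants $u_m\in\mathcal D_0$ with $u_m\to u$ and $Ku_m\to Ku$ in $H_G$. By (1), $V_ju_m\to V_ju$ in $H$. Lower semicontinuity and Fatou's lemma give (4) for $u$.

Thus $K|_{\mathcal D}-\omega/2$ is m-dissipative on the Hilbert space $H_G$, and it generates a contraction semigroup there. In particular, for every $\xi\in H_G$ and $\nu>\omega/2$,
$$u_\nu:=\nu(\nu-K)^{-1}\xi\in\mathcal D,\qquad Ku_\nu=\nu(u_\nu-\xi),$$
and $u_\nu\to\xi$ in $H_G$ as $\nu\to\infty$.

Suppose $Z\ne0$. After a change of sign if necessary, the compact operator $G^{-1/2}ZG^{-1/2}$ has a largest eigenvalue $m>0$. The form $Y=mG-Z$ on $H_G$ is then nonnegative and vanishes at some $\xi\ne0$. By Cauchy–Schwarz, $Y[\cdot,\xi]=0$. For the corresponding vectors $u_\nu$ we have $V_ju_\nu\in H_G$ by (4), and
$$\mathfrak L(Y)[u_\nu]=2\nu Y[u_\nu]+\sum_jY[V_ju_\nu]\ge0.$$
On the other hand,
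$$\mathfrak L(Y)[u_\nu]\le m\omega G[u_\nu]-\lambda Z[u_\nu]\longrightarrow m(\omega-\lambda)G[\xi]<0.$$
This is a contradiction. ∎

**Corollary 7.** *A pair satisfying a drift condition is non-explosive. Its minimal solution is the only QDS solving (2), and $\mathcal S=\operatorname{span}\{|u\rangle\langle u|:u\in D(K)\}$ is a core for the generator.*

*Proof.* Let $\lambda>\omega$ and $Z=\lim_kQ_\lambda^k(1)$. By normality, $Z=Q_\lambda(Z)$. Differentiating (8) at $t=0$ with $X=Z$ gives $\mathfrak L(Z)=\lambda Z$ on $D(K)$. So $Z=0$.

Now let $\mathcal L_*$ generate any solution of (2). If a bounded operator annihilates $(\lambda-\mathcal L_*)\mathcal S$, then its real and imaginary parts solve $\mathfrak L(Z)=\lambda Z$, and so they vanish. By Hahn–Banach, $(\lambda-\mathcal L_*)\mathcal S$ is dense. Hence $\mathcal S$ is a core. All solutions have the same generator on $\mathcal S$, so they coincide. ∎

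## 6. Constructing an energy operator

**Proposition 8.** *Let $(K,V)$ be non-explosive, let $\lambda>0$, and let $\sigma$ be a state. There is an energy operator $G$ with $\operatorname{tr}(G\sigma)<\infty$ such that $T^{\min}$ is $(G,\lambda)$-limited.*

Mixing $\sigma$ with a faithful state, we may assume that it is faithful. Write $Q=Q_\lambda$ and $\tilde C_t=e^{-\lambda t/2}C_t$. Call a bounded operator $E\ge0$ *excessive* if $\tilde C_t^*E\tilde C_t\le E$ for all $t$. Sums of excessive operators are excessive.

By (8), $Q(X)$ is excessive for every bounded $X\ge0$. The operator $1-Q(1)$ is also excessive. Indeed, for $u\in D(K)$, (1) and (8) show that $t\mapsto(1-Q(1))[\tilde C_tu]$ has nonpositive derivative.

**Lemma 9.** *If $X\ge0$ is bounded and $X-Q(X)$ is excessive, then $T^{\min}_t(X)\le e^{\lambda t}X$.*

*Proof.* We prove the bound for the partial sums of $\sum_kT_t^{[k]}(X)$ by induction, starting from the empty sum. Suppose one partial sum satisfies it for all $t$. By (6) and (8), the next one, evaluated at $u\in D(K)$, is at most
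$$X[C_tu]+\int_0^te^{\lambda(t-s)}\sum_jX[V_jC_su]\,ds=(X-Q(X))[C_tu]+e^{\lambda t}Q(X)[u]\le e^{\lambda t}X[u].\qquad∎$$

**Lemma 10.** *Let $E$ be excessive and $\delta>0$. There is an excessive $E'\le E$ such that $E-E'$ is compact and $\operatorname{tr}(\sigma E')\le\delta$.*

*Proof.* The operator $\Sigma=\int_0^\infty\tilde C_t\sigma\tilde C_t^*\,dt$ is positive, trace class and injective. It satisfies $\tilde C_t\Sigma\tilde C_t^*\le\Sigma$. By Douglas's factorisation lemma, $\tilde C_t\Sigma^{1/2}=\Sigma^{1/2}\Gamma_t$ for some contraction $\Gamma_t$.

For $s>0$ define
$$E_s=E^{1/2}\big(1+sE^{1/2}\Sigma E^{1/2}\big)^{-1}E^{1/2}.$$
This is a form of the Anderson–Duffin parallel sum. We have $0\le E_s\le E$, and $E-E_s$ is compact. Completing the square gives
$$E_s[u]=\inf_{v\in H}\Big(E[u-\Sigma^{1/2}v]+s^{-1}\|v\|^2\Big).\tag{16}$$
Use $\Gamma_tv$ as a trial vector for $\tilde C_tu$. For every $v$,
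$$E_s[\tilde C_tu]\le E[\tilde C_t(u-\Sigma^{1/2}v)]+s^{-1}\|\Gamma_tv\|^2\le E[u-\Sigma^{1/2}v]+s^{-1}\|v\|^2.$$
So $E_s$ is excessive. Since $\Sigma^{1/2}$ has dense range, (16) shows that $E_s\downarrow0$ as $s\to\infty$. Take $E'=E_s$ with $s$ large. ∎

*Proof of Proposition 8.* We construct $1=X_0\ge X_1\ge\dots\ge0$ such that $1-X_k$ is compact and $E_k:=X_k-Q(X_k)$ is excessive. These properties hold for $k=0$.

Given $X_k$, apply Lemma 10 to $E_k$ with $\delta=2^{-k}$ to obtain $E_k'$. Set
$$X_{k+1}=Q(X_k)+E_k'\ge0.\tag{17}$$
Then $X_k-X_{k+1}=E_k-E_k'$ is positive and compact. Moreover,
$$E_{k+1}=E_k'+Q(X_k-X_{k+1})$$
is excessive. This completes the induction.

Let $X_\infty=\lim_kX_k$. We have $0\le E_k'\le1$ and $\operatorname{tr}(\sigma E_k')\to0$. As $\sigma$ is faithful, $E_k'\to0$ weakly. So (17) and normality give $X_\infty=Q(X_\infty)$. Hence $X_\infty\le Q^k(1)$ for all $k$, and non-explosion gives $X_\infty=0$.

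Choose indices $k_i$, $i\geq1$, with $\operatorname{tr}(\sigma X_{k_i})\le2^{-i}$, and define
$$G[u]=\|u\|^2+\sum_{i\ge1}X_{k_i}[u].$$
This form is lower semicontinuous, hence closed. Its expectation in $\sigma$ is at most $2$. It is therefore finite on an eigenbasis of $\sigma$, so it is densely defined and represents a self-adjoint operator $G\ge1$.

For every $l$,
$$G\ge l+1-\sum_{i\le l}(1-X_{k_i}),$$
and the last sum is compact. By the min–max principle, $G$ has empty essential spectrum. So $G$ is an energy operator. Applying Lemma 9 to each $X_{k_i}$ and summing gives (3) with $\omega=\lambda$. ∎

## 7. Proofs of the main results

*Proof of Theorem A.* Let $T$ be energy-limited. By Propositions 1 and 4, it solves the master equation of a pair satisfying a drift condition. By Corollary 7, the pair is non-explosive and $T$ is its minimal solution. The converse is Proposition 8.

The core statement, for any non-explosive pair, follows from Theorem B below and Corollary 7. Finally, (7) shows that every pair with a conservative minimal solution is non-explosive. This gives the last assertion. ∎

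*Proof of Theorem B.* Proposition 8 gives $1\Rightarrow3$, with prescribed $\omega$ and $\sigma$. By (6), $e^{tK}$ is a unit of $T^{\min}$. So Proposition 4 and Remark 5 give $3\Rightarrow2$, with the same $G$ and $\omega$. Corollary 7 gives $2\Rightarrow1$. ∎

*Proof of Corollary C.*

**1.** The inequality $T_t(\min(G,l))[u]\le e^{\omega t}G[u]$ passes to the limit semigroup. Let $l\to\infty$ and apply Theorem A.

**2.** Let $T$ solve (2). By polarisation, (2) extends to $|u\rangle\langle v|$ with $u,v\in D(K)$. Differentiating $s\mapsto S_{t-s}|C_su\rangle\langle C_sv|$ gives
$$S_t|u\rangle\langle v|-|C_tu\rangle\langle C_tv|=\int_0^tS_{t-s}\Big(\sum_j|V_jC_su\rangle\langle V_jC_sv|\Big)ds.$$
Hence $C$ is a unit of $T$. If $T$ is conservative and standard, it is energy-limited by Theorem A. Proposition 4, Remark 5 and Corollary 7 then show that $(K,V)$ is non-explosive.

**3.** Suppose $T$ is the minimal solution for $(K,V)$. For $0<r<1$, the pair $(K,\sqrt r\,V)$ is non-explosive, since $Q_\lambda$ is replaced by $rQ_\lambda$. Its minimal solution $\sum_kr^kT_t^{[k]}$ is energy-limited, and it increases to $T_t$ in CP order as $r\uparrow1$.

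Conversely, let $C_t=e^{tK}$ be a unit of $T^{(1)}$. It is a unit of every $T^{(n)}$. By Proposition 4 and Corollary 7, $T^{(n)}$ is the minimal solution for a pair $(K,V^{(n)})$. With $R=(1-K)^{-1}$, consider the CP maps
$$\rho\mapsto\sum_j(V^{(n)}_jR)\rho(V^{(n)}_jR)^*.$$
They are uniformly bounded by (1). On positive operators they increase with $n$, by (2) and the monotonicity of $T^{(n)}$. Hence they converge strongly to a CP map.

As in Proposition 4, its Kraus operators define a GKLS pair $(K,V)$, and $\sum_jX[V_j^{(n)}u]\uparrow\sum_jX[V_ju]$ for $X\ge0$. Induction and monotone convergence in (6) show that $T_t^{(n)}(X)$ increases to the minimal solution for $(K,V)$ applied to $X$. So $T$ is standard. ∎

## 8. Sharpness

**The prefactor in (3) must be one.** We show that every QDS, standard or not, admits for each $0<\varepsilon\le1$ an energy operator with
$$T_t(G)\le(1+\varepsilon)e^{\varepsilon t}G.$$
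Choose finite-rank projections $\Pi_n\uparrow1$, $n\ge1$, inductively so that
$$(1+1/\varepsilon)\,\|\Pi_nT_t(\Pi_{n+1}^\perp)\Pi_n\|\le2^{-n},\qquad 0\le t\le1.$$
This is possible because $\{S_t(\Pi_n):0\le t\le1\}$ is trace-norm compact. Cauchy–Schwarz gives $T_t(\Pi_{n+1}^\perp)\le(1+\varepsilon)\Pi_n^\perp+2^{-n}$. Hence $G=2/\varepsilon+\sum_n\Pi_n^\perp$ is an energy operator with $T_t(G)\le(1+\varepsilon)G$ for $t\le1$. Iteration gives the claim.

**An unbounded reference Hamiltonian is not enough.** Let $T$ be conservative and non-standard [11]. Let $Ne_n=ne_n$ on $\ell^2(\mathbb N_0)$. The semigroup $T\otimes\mathrm{id}$ conserves the unbounded operator $1\otimes(N+1)$.

Suppose it were standard. Theorem B would give a limiting energy operator with finite expectation in $\sigma\otimes|e_0\rangle\langle e_0|$, where $\sigma$ is faithful. Its form, restricted to $H\otimes e_0$, is closed and densely defined, with compactly embedded domain. This would make $T$ energy-limited, contradicting Theorem A.

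**Theorem B goes beyond the Chebotarev–Fagnola criterion.** The proofs of [3, Thms. 4.3, 4.4] show that their hypotheses force $\sum_kQ_\lambda^k(1)[u]<\infty$ on a dense set, for large $\lambda$. On $\ell^2(\mathbb N_0)$, take
$$\phi=\sum_{n\ge1}\frac{e_n}{\sqrt{n(n+1)}},\qquad V_1e_n=ne_{n-1},\qquad V_2=|\phi\rangle\langle e_0|,\qquad K=-\tfrac12\big(N^2+|e_0\rangle\langle e_0|\big).$$
Equality holds in (1). The drift condition holds on finitely supported vectors, with $G=1+\sqrt N$ and $\omega=G[\phi]-1<\infty$.

The map $Q_\lambda$ preserves diagonal operators, and
$$Q_\lambda(X)[e_n]=\frac{n^2}{n^2+\lambda}X[e_{n-1}]\quad(n\ge1),\qquad Q_\lambda(X)[e_0]=\frac{X[\phi]}{1+\lambda}.$$
Put $\theta=\prod_{n\ge1}n^2/(n^2+\lambda)>0$. Then $Q_\lambda^k(1)[e_n]\ge\theta$ for $k\le n$. Therefore
$$\sum_kQ^k_\lambda(1)[e_0]\ge\frac{\theta}{1+\lambda}\sum_{n\ge1}\frac1n=\infty.$$
The sum then diverges at every $e_n$, and so at every $u\ne0$, for every $\lambda>0$. No choice of reference operator satisfies the hypotheses of those theorems for this pair.
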